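\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}^c}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Per}{\operatorname{Per}}

\title[$G$-invariant constant mean curvature hypersurfaces]
{A short proof of the existence of $G$-invariant constant mean curvature hypersurfaces}
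\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act isometrically, with cohomogeneity at least $3$, on a closed Riemannian manifold $M^{n+1}$, $3\le n+1\le 7$. We give a short proof of the theorem of Z.~Wu and T.~Wang that, for each $c\in\R$, $M$ contains a closed, almost embedded, $G$-invariant hypersurface of constant mean curvature $c$. Their hypothesis on the non-principal orbits is not needed. The hypersurface is a limit of invariant mountain pass solutions of the Allen--Cahn equation, and a single test function in the second variation shows that this limit has no minimal part.
\end{abstract}

\maketitle

\section{Introduction}

In a closed Riemannian manifold $M^{n+1}$, a smooth boundary has constant mean curvature (CMC) $c$ exactly when it is critical for
\[
\Ac=\operatorname{Area}-c\operatorname{Vol}.
\]
Isoperimetric regions give closed CMC hypersurfaces, but one cannot choose the value of $c$. For $3\le n+1\le7$, X.~Zhou and J.~J.~Zhu \cite{ZZ} realized every value of $c$ by building an Almgren--Pitts theory for $\Ac$. Bellettini and Wickramasekera \cite{BW} found a second proof, which extends Guaraco's Allen--Cahn construction of minimal hypersurfaces \cite{Gu}.

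When a group $G$ acts on $M$, one asks for an invariant solution. For $c=0$ this was studied by Pitts--Rubinstein \cite{PR}, Ketover \cite{Ke}, Z.~Liu \cite{Liu} and T.~Wang \cite{Wa22}, and recently, through the Allen--Cahn equation, by Caju, Gaspar and Marx-Kuo \cite{CGM}. For general $c$, Z.~Wu and T.~Wang \cite{WW} proved the theorem below, assuming in addition that the non-principal orbits form a smooth submanifold without boundary of dimension at most $n-2$. T.~Wang \cite{Wa26} later treated generic invariant prescribing functions without that assumption. Both papers rebuild the Almgren--Pitts theory for invariant sets.

\begin{theorem}\label{T:main}
Let $M^{n+1}$ be a closed Riemannian manifold, $2\le n\le6$, on which a compact Lie group $G$ acts isometrically with $\operatorname{Cohom}(G)\ge3$, and let $c\in\R$. Then $M$ contains a nonempty, smooth, closed, $G$-invariant hypersurface which is $G$-equivariant almost embedded and has constant mean curvature $c$.
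\end{theorem}

We apply the classical mountain pass theorem to the Allen--Cahn approximation of $\Ac$ on invariant functions. There are no discrete sweepouts, interpolation, tightening, almost minimizing varifolds, replacements or gluing. The solutions turn out to be locally stable away from a single orbit $O$. On $M\setminus O$ we can therefore quote the local regularity theorem for limits of stable solutions (Theorem \ref{T:limit}). This is the main outside input. It is a deep result, and it takes the place of the non-equivariant regularity theories of Zhou--Zhu and Bellettini--Wickramasekera on which \cite{WW} relies. It involves no group and asserts no existence, and it leaves two problems.

The first is that for $c\neq0$ the limit might be a \emph{minimal} hypersurface of even multiplicity. This is not excluded in \cite{BW}. When it happens, a second sequence of solutions is constructed there by a parabolic flow. (For $\Ric>0$, minimal parts of the min-max limit are excluded in \cite{BWo}.) We show that it never happens. With $h\approx1-u^2$ and $Z=\ep\nabla u/h$, we test stability with $h(1+|Z|^2)$, instead of the function $|\nabla u|$ of Sternberg--Zumbrun \cite{SZ} and Tonegawa \cite{To}. This bounds the full derivative of $Z$, also between two layers, where $Z$ reverses direction. We may then insert into the first variation a vector field that moves each layer along its own normal, so that opposite layers do not cancel.

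The second problem is regularity along $O$, where the ordinary Morse index need not stay bounded. In a slice, $O$ is one point, whatever its orbit type, and we remove it with Allard's theorem. This is why the non-principal orbits play no role.

Section \ref{S:minmax} follows the ideas of \cite{Gu,BW,CGM}. Section \ref{S:regularity} combines the classical removal of a point singularity, as in \cite[Section 6]{ZZ}, with the splitting of tangent cones used in \cite{Liu,WW}. To our knowledge the identity \eqref{E:key}, and its use to exclude minimal parts, are new. They have close relatives for $c=0$: the quantity $1-|Z|^2$ is a normalization of Modica's discrepancy \cite{Mo85}, the test function $1-u^2$ is used in \cite{Cal}, and weighted $O(\ep^2)$ bounds for the discrepancy of stable solutions are proved in \cite[Section 2.2]{LLW}.

\subsection{Outline}
Section \ref{S:preliminary} fixes the definitions and states the results we quote. In Section \ref{S:minmax} we construct the invariant solutions and find the orbit $O$. In Section \ref{S:stable} we show that their limit is a CMC hypersurface in $M\setminus O$ satisfying a stability inequality. In Section \ref{S:regularity} we extend it across $O$ and prove Theorem \ref{T:main}.

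\section{Preliminary}\label{S:preliminary}

Throughout, $M$, $G$ and $n$ are as in Theorem \ref{T:main}. Thus every orbit has dimension at most $n-2$. We may take $M$ connected: otherwise we work with one component and its stabilizer, and translate the result by $G$.

\subsection{Basic notation}

We write $\vec H$ for the mean curvature vector of a hypersurface and $A$ for its second fundamental form. Integrals with no indicated measure are taken with respect to the volume of $M$.

\begin{definition}\label{D:almost}
A proper smooth immersion $\iota$ of an $n$-manifold $\Si'$ is an \emph{almost embedding} if each point of its image has a neighborhood whose preimage is a disjoint union of embedded pieces, each lying on one side of every other. It is a \emph{$G$-equivariant almost embedding} if, moreover, $G$ acts smoothly on $\Si'$ and $\iota$ is equivariant.
\end{definition}

In \cite[Section 2.3]{WW} this notion is first phrased with invariant neighborhoods and is then identified with the pointwise form above, which is the form verified in that paper.

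If $|\vec H|\equiv|c|\ne0$, then one of the global unit normals $\pm\vec H/|c|$ gives mean curvature $c$. So we assume from now on that $c\ge0$.

\begin{definition}\label{D:chyp}
A relatively closed subset $\Si$ of an open set $U\subset M$ is a \emph{$c$-hypersurface in $U$} if near each of its points, in suitable coordinates, it is the union of the graphs of finitely many smooth functions $f_1\le\dots\le f_m$, and each graph has $|\vec H|\equiv c$. The graphs are called \emph{sheets}. We write $\mR(\Si)$ for the relatively open set where $\Si$ is embedded.
\end{definition}

\begin{lemma}\label{L:sheets}
Let $\Si$ be a $c$-hypersurface in $U$, and let $\Si'\subset TU$ be the set of pairs $(x,\vec H(x))$ given by its sheets.
\begin{itemize}
\item[(i)] $\mH^n(\Si\setminus\mR(\Si))=0$.
\item[(ii)] $\Si'$ is a submanifold of $TU$, and the projection $\iota:\Si'\to U$ is an almost embedding with image $\Si$. It is $G$-equivariant if $U$ and $\Si$ are $G$-invariant.
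\item[(iii)] If two disjoint open subsets of $\Si'$ project to the graphs of $f_1,f_2$ over the same connected open set, then exactly one of $f_1\le f_2$ and $f_2\le f_1$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
By the strong maximum principle, two sheets through $x$ with the same $\vec H(x)$ agree near $x$. So near $x$ either there is one sheet, or $c>0$ and there are two, with opposite mean curvatures. In the latter case they meet in a null set, because two smooth functions have the same first and second derivatives almost everywhere on the set where they agree. This proves (i).

The lifts of two such sheets to $TU$ are disjoint, so $\Si'$ is a submanifold and $\iota$ is an almost embedding. By (i), $\Si'$ is the closure of the lift of $\mR(\Si)$. Hence it is preserved by the action of $G$ on $TU$ when $U$ and $\Si$ are invariant. This proves (ii). In (iii), exactly one of the two inequalities holds near each point, and the domain is connected.
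\end{proof}

\subsection{The Allen--Cahn functional}

Fix a smooth even function $W$ with $W(t)=\frac12(1-t^2)^2$ for $|t|\le2$, and with $W''$ between two positive constants for $|t|\ge1$. For $u\in H^1(M)$ put
\[
e_\ep(u)=\frac34\Big(\frac\ep2|\nabla u|^2+\frac{W(u)}\ep\Big),\qquad
E_\ep(u)=\int e_\ep(u),\qquad
\Ac_\ep(u)=E_\ep(u)-c\int\frac{1+u}2 .
\]
The critical points of $\Ac_\ep$ are the smooth solutions of
\begin{equation}\label{E:AC}
\ep^2\Delta u=W'(u)-\tfrac23c\,\ep .
\end{equation}
The second variation at $u$ is a positive multiple of
\[
Q(\varphi)=\int|\nabla\varphi|^2+\ep^{-2}W''(u)\varphi^2 ,
\]
and $u$ is \emph{stable} in an open set $U$ if $Q\ge0$ on $C_c^\infty(U)$. For small $\ep$, the right side of \eqref{E:AC} has three zeros $\al_-<\al_0<\al_+$. Their sum is $0$, and
\begin{equation}\label{E:roots}
\al_\pm=\pm1+O(\ep),\qquad \al_-\ge-1,\qquad c_\ep:=-3\al_0/\ep\to c\quad(\ep\to0).
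\end{equation}

\subsection{Quoted results}

None of the following statements involves a group action.

\begin{theorem}[Mountain pass {\cite{LS}, \cite[Chapter 10]{Gh}}]\label{T:MP}
Let $I$ be a $C^2$ function on a Hilbert space which satisfies the Palais--Smale condition and has Fredholm Hessians. If the value $\inf_\gamma\max_\gamma I$, taken over all paths joining two given points, exceeds the values of $I$ at those points, then it is attained at a critical point of Morse index at most $1$.
\end{theorem}

\begin{theorem}[{\cite{Mo87}}]\label{T:Modica}
If $\ep_j\to0$ and $E_{\ep_j}(u_j)\le C$, then a subsequence of $(1+u_j)/2$ converges in $L^1$ to the indicator function of a set $\Omega$ with $\Per(\Omega)\le C$.
\end{theorem}

\begin{theorem}[Limits of solutions]\label{T:limit}
Let $u_j$ solve \eqref{E:AC} on $M$ with $\ep=\ep_j\to0$. Suppose that $\sup|u_j|$ and $E_{\ep_j}(u_j)$ are bounded, and that $e_{\ep_j}(u_j)\,d\mathrm{vol}$ converges to a measure $\mu$.
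\begin{itemize}
\item[(i)] $\mu$ is the weight of an integral $n$-varifold in $M$ with bounded mean curvature.
\item[(ii)] If the $u_j$ are stable in an open set $U$, then in $U$
\[
\mu=\mH^n\llcorner\Si_{\rm cmc}+\theta\,\mH^n\llcorner\Si_{\rm min}.
\]
Here $\Si_{\rm min}$ is a smooth, properly embedded minimal hypersurface in $U$, $\theta$ is a locally constant positive integer on it, and $\Si_{\rm cmc}$ is a $c$-hypersurface in $U$. Either may be empty, and $\Si_{\rm cmc}=\emptyset$ if $c=0$.
\end{itemize}
\end{theorem}

Part (i) is due to Hutchinson and Tonegawa \cite{HT}; see \cite{Gu,BW} for manifolds. Part (ii) is due to Tonegawa and Wickramasekera \cite{TW} for $c=0$ (see \cite[Section 3]{Gu} for manifolds). For $c>0$ it is contained in \cite[Theorem 1.2]{BW}, where $\sigma=\frac23$ for our $W$. We do not use the existence theorem of \cite{BW}.

A two-sided minimal hypersurface $\Ga$ in Euclidean space is \emph{stable} if $\int_\Ga|A|^2\varphi^2\le\int_\Ga|\nabla^\Ga\varphi|^2$ for all $\varphi\in C_c^\infty(\Ga)$.

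\begin{theorem}[Classical regularity theory]\label{T:classical}\leavevmode
\begin{itemize}
\item[(i)] \textup{(Monotonicity and Allard's theorem \cite{Al,Si}.)} The weight $\mu$ of an integral $n$-varifold with bounded mean curvature satisfies $\mu(B_r(x))\le Cr^n$, locally uniformly. Its blowups at a point of its support are nonzero cones. Near a point of density $1$, it is an embedded $C^{1,\al}$ disc of multiplicity one.
\item[(ii)] \textup{(Schoen--Simon \cite{SS}.)} A properly embedded stable minimal hypersurface in $\R^{n+1}$, $n\le6$, with area at most $Cr^n$ in $B_r(0)$ for all $r$, is flat.
\item[(iii)] \textup{(Simons \cite{Sim}.)} A nonempty, properly embedded, stable minimal hypersurface in $\R^k\setminus\{0\}$, $3\le k\le7$, which is invariant under dilations is a punctured hyperplane.
\end{itemize}
\end{theorem}

\section{$G$-invariant min-max for the Allen--Cahn functional}\label{S:minmax}

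\subsection{Min-max construction}

Let $H^1_G\subset H^1(M)$ be the closed subspace of $G$-invariant functions.

\begin{proposition}\label{P:minmax}
There are $v,C>0$ such that, for all small $\ep$, \eqref{E:AC} has a $G$-invariant solution $u$ with $\al_-<u<\al_+$ and $v\le E_\ep(u)\le C$, for which $Q$ has index at most $1$ on $H^1_G$.
\end{proposition}

\begin{proof}
By the choice of $W$, $\Ac_\ep$ is $C^2$ and coercive on $H^1_G$. Its gradient and its Hessians are compact perturbations of a positive multiple of the identity. So the Palais--Smale and Fredholm conditions hold. Let $\mathbf L_\ep$ be its min-max value over paths in $H_G^1$ from the constant $-1$ to the constant $1$. At both endpoints $\Ac_\ep\le0$.

For an upper bound, let $\rho$ be the distance to any orbit. The set $\{|\rho-t|<\delta\}$ lies in the image of a shell of width $2\delta$ under the normal exponential map of the orbit, so its volume is at most $C\delta$. Therefore
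\[
u_t=\max\{-1,\min\{1,(t-\rho)/\ep\}\},\qquad-\ep\le t\le\diam M+\ep,
\]
is a continuous path with $E_\ep(u_t)\le C$, and $\mathbf L_\ep\le C$.

For a lower bound, use the isoperimetric inequality to fix a small $v>0$ such that every set of volume $v$ has perimeter at least $(c+2)v$. Each path contains a function with $\int(1+u)/2=v$. By Theorem \ref{T:Modica}, all such functions have $E_\ep(u)\ge(c+1)v$ once $\ep$ is small. Thus $\mathbf L_\ep\ge v$.

Theorem \ref{T:MP} gives a critical point $u$ in $H^1_G$ at level $\mathbf L_\ep$, with index at most $1$. The gradient of $\Ac_\ep$ at $u$ in $H^1(M)$ is invariant and orthogonal to $H_G^1$, so it vanishes and $u$ solves \eqref{E:AC}. Evaluating \eqref{E:AC} at the extrema of $u$ gives $\al_-\le u\le\al_+$. Since $\Ac_\ep(\al_\pm)\le O(\ep)<v$, the strong maximum principle makes both inequalities strict. The energy bounds follow from $E_\ep(u)=\mathbf L_\ep+c\int(1+u)/2$ and \eqref{E:roots}.
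\end{proof}

Fix $\ep_j\to0$ and such solutions $u_j$. Along a subsequence, $e_{\ep_j}(u_j)\,d\mathrm{vol}$ converges to a nonzero $G$-invariant measure $\mu$. Put
\[
\Si=\spt\mu .
\]
The rest of the paper shows that $\Si$ is a $c$-hypersurface in $M$.

\subsection{Stability away from one orbit}

\begin{lemma}\label{L:orbit}
After passing to a subsequence, there are an orbit $O$ and $r_0>0$ with the following property. If $U\Subset M\setminus O$ is open and $\diam U<r_0$, then $u_j$ is stable in $U$ for all large $j$.
\end{lemma}

\begin{proof}
Suppose that $U$ is open and invariant, $\varphi\in C_c^\infty(U)$ and $Q(\varphi)<0$. Using the Haar probability measure, put
\[
\bar\varphi=\Big(\int_G(\varphi\circ g)^2\,dg\Big)^{1/2}.
\]
This function is invariant, Lipschitz and compactly supported in $U$. By the Cauchy--Schwarz inequality $|\nabla\bar\varphi|^2\le\int_G|\nabla(\varphi\circ g)|^2dg$, so $Q(\bar\varphi)\le Q(\varphi)<0$. By the index bound, $u_j$ cannot be unstable in two disjoint invariant open sets.

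If there is $r_0>0$ such that infinitely many $u_j$ are stable in all balls of radius $r_0$, then any orbit will do. Otherwise, along a subsequence, $u_j$ is unstable in $B_{r_j}(x_j)$ with $r_j\to0$ and $x_j\to x$. Take $O=G\cdot x$. For each $\delta>0$ and all large $j$, $u_j$ is unstable in $\{\dist(\cdot,O)<\delta\}$, and hence stable in $\{\dist(\cdot,O)>\delta\}$.
\end{proof}

\section{Stable solutions and their limit}\label{S:stable}

\subsection{A stability inequality}

We drop the index $j$ from $u_j$ and $\ep_j$. Let $h(t)=(\al_+-t)(t-\al_-)$, so that $h'(t)=-2t-\al_0$ and $h''=-2$. For $|t|\le2$,
\[
W'(t)-\tfrac23c\,\ep=-2h(t)(t-\al_0)=h(t)\big(h'(t)-\ep c_\ep\big).
\]
From now on $h$ and $h'$ stand for $h(u)>0$ and $h'(u)$. Then
\begin{equation}\label{E:factor}
\ep^2\Delta u=h(h'-\ep c_\ep),\qquad W''(u)=h'(h'-\ep c_\ep)-2h .
\end{equation}
Define
\[
Z=\frac{\ep\nabla u}h,\qquad \om=1-|Z|^2,\qquad F=\frac{1+|Z|^2}2,\qquad
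d\mu_j=\frac3{4\ep}\,h^2F\,d\mathrm{vol}.
\]
The field $Z$ is the gradient of a function of $u$, and \eqref{E:factor} gives
\begin{equation}\label{E:divZ}
\Div Z=\ep^{-1}h'\om-c_\ep .
\end{equation}

We record two facts. First, $|Z|\le C$ independently of $j$. Indeed, each of the positive functions $w=\al_+-u$ and $w=u-\al_-$ satisfies $\ep^2|\Delta w|\le Cw$. The Harnack inequality and the interior gradient estimate on balls of radius $\ep$ then give $\ep|\nabla u|\le Cw$ for both.

Second, $\mu_j\to\mu$. Indeed, $h=1-u^2+O(\ep)$, so the density $\frac34(\frac\ep2|\nabla u|^2+\frac{h^2}{2\ep})$ of $\mu_j$ differs from $e_\ep(u)$ by at most $C(|1-u^2|+\ep)$. This tends to $0$ in $L^1$, since $\int(1-u^2)^2\le C\ep$.

\begin{lemma}\label{L:key}
If $u$ is stable in $U$, then for all $\varphi\in C_c^\infty(U)$,
\begin{equation}\label{E:stab}
\int\varphi^2\Big(|\nabla Z|^2+\Ric(Z,Z)+\frac{h\om^2}{\ep^2}\Big)d\mu_j\le\int F|\nabla\varphi|^2d\mu_j .
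\end{equation}
\end{lemma}

\begin{proof}
Let $J=\Delta-\ep^{-2}W''(u)$. By \eqref{E:factor},
\[
\ep^2Jh=hh'(h'-\ep c_\ep)-2h^2|Z|^2-W''(u)h=2h^2\om .
\]
We have $\nabla h=hh'Z/\ep$, $\nabla h'=-2hZ/\ep$ and $\nabla\om=-2\nabla F$. So Bochner's formula and \eqref{E:divZ} give
\[
\Delta F=|\nabla Z|^2+\Ric(Z,Z)-\frac{2h\om|Z|^2}{\ep^2}-\frac{2h'}\ep\langle Z,\nabla F\rangle .
\]
In $J(hF)=F\,Jh+2\langle\nabla h,\nabla F\rangle+h\Delta F$, the terms containing $\nabla F$ cancel. Since $F-|Z|^2=\om/2$, we obtain
\begin{equation}\label{E:key}
J(hF)=h\Big(|\nabla Z|^2+\Ric(Z,Z)+\frac{h\om^2}{\ep^2}\Big).
\end{equation}
For any smooth $\psi$, integration by parts gives $Q(\varphi\psi)=\int\psi^2|\nabla\varphi|^2-\varphi^2\psi J\psi$. Take $\psi=hF$.
\end{proof}

Note that $h'^2+4h=(\al_+-\al_-)^2\ge1$. Hence, by \eqref{E:divZ},
\[
\ep^{-2}\om^2\le(\Div Z+c_\ep)^2+4\ep^{-2}h\om^2 .
\]
Lemmas \ref{L:orbit} and \ref{L:key} therefore give, for each compact $K\subset M\setminus O$ and all large $j$,
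\begin{equation}\label{E:bounds}
\int_K|\nabla Z|^2d\mu_j\le C_K,\qquad\int_K\om^2d\mu_j\le C_K\,\ep^2 .
\end{equation}

\subsection{The limit away from the orbit}

Let $g_{_M}$ be the metric of $M$. By \eqref{E:factor}, the stress tensor
\[
h^2(Fg_{_M}-Z\otimes Z)=\tfrac12(\ep^2|\nabla u|^2+h^2)g_{_M}-\ep^2\nabla u\otimes\nabla u
\]
has divergence $(hh'-\ep^2\Delta u)\nabla u=c_\ep h^2Z$. Thus every smooth vector field $X$ satisfies
\begin{equation}\label{E:first}
\int\Big(\Div X-\frac{\langle\nabla_ZX,Z\rangle}F+c_\ep\frac{\langle Z,X\rangle}F\Big)d\mu_j=0 .
\end{equation}

\begin{lemma}\label{L:limit}
Suppose that $\Si$ is a smooth embedded hypersurface near $x\in\Si\setminus O$. Then $x$ has a neighborhood $U$ such that
\begin{itemize}
\item[(i)] $|\vec H|\ge c$ on $\Si\cap U$;
\item[(ii)] $\int\varphi|A|^2d\mu\le\liminf_j\int\varphi|\nabla Z|^2d\mu_j$ for all $0\le\varphi\in C_c^\infty(U)$.
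\end{itemize}
\end{lemma}

\begin{proof}
Choose $U\Subset M\setminus O$ so small that the signed distance $f$ to $\Si$ is smooth in $U$. Put
\[
N=\nabla f,\qquad S=\nabla N,\qquad s=\langle Z,N\rangle,\qquad Z^\top=Z-sN .
\]
The endomorphism $S$ is symmetric and $SN=0$. On $\Si$ we have $|S|=|A|$ and $|\Delta f|=|\vec H|$. Write $a\approx b$ if $\int_K|a-b|^2d\mu_j\to0$ for all compact $K\subset U$. By \eqref{E:bounds}, $\om\approx0$ and $F\approx1$. Fix $0\le\varphi\in C_c^\infty(U)$. We use three vector fields.

First take $X=\varphi fN$ in \eqref{E:first}. The integrand is $\varphi(F-s^2)/F+O(|f|)$, and $f=0$ on $\spt\mu\cap U$. Since $F-s^2=\om/2+|Z^\top|^2$ and $\varphi$ is arbitrary, we get $Z^\top\approx0$. Hence $s^2\approx1$ and $Z\otimes Z/F\approx N\otimes N$.

Let $\Div^\top X=\sum_{i=1}^n\langle\nabla_{e_i}X,e_i\rangle$, where $(e_i)$ is an orthonormal basis of $N^\perp$. By \eqref{E:first} and the Cauchy--Schwarz inequality,
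\begin{equation}\label{E:first2}
\int\big(\Div^\top X_j+c\langle Z,X_j\rangle\big)d\mu_j\to0
\end{equation}
whenever the $X_j$ are supported in $\spt\varphi$ and $\int(|X_j|^2+|\nabla X_j|^2)d\mu_j$ is bounded. By \eqref{E:bounds}, this allows fields which depend smoothly on $Z$.

Next take $X_j=\varphi sN$. Then \eqref{E:first2} reads $\int\varphi(s\Delta f+cs^2)d\mu_j\to0$. As $s^2\approx1$, it follows that $c\int\varphi\,d\mu\le\int\varphi|\vec H|d\mu$. This proves (i).

Finally take $X_j=\varphi s\,SZ$. Here $SZ=SZ^\top\approx0$, and
\[
\Div^\top X_j=\langle\nabla(\varphi s),SZ\rangle
+\varphi s\sum_i\langle(\nabla_{e_i}S)Z,e_i\rangle+\varphi s\langle S,\nabla Z\rangle .
\]
The integral of the first term tends to $0$ by \eqref{E:bounds}. Differentiating $SN=0$ gives $(\nabla_{e_i}S)N=-S^2e_i$, so the second term is $\approx-\varphi|S|^2$. Thus \eqref{E:first2} yields
\[
\int\varphi s\langle S,\nabla Z\rangle d\mu_j\to\int\varphi|A|^2d\mu .
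\]
Now (ii) follows from $|\nabla Z|^2\ge2s\langle S,\nabla Z\rangle-s^2|S|^2$.
\end{proof}

\begin{proposition}\label{P:away}
$\Si\setminus O$ is a $c$-hypersurface in $M\setminus O$. There $\mu=\theta\,\mH^n\llcorner\Si$, where $\theta$ is a locally constant positive integer, equal to $1$ if $c>0$. Moreover, there is a constant $\Lambda$ such that
\begin{equation}\label{E:limstab}
\int|A|^2\varphi^2d\mu\le\int\big(|\nabla\varphi|^2+\Lambda\varphi^2\big)d\mu
\end{equation}
for all $\varphi\in C_c^\infty(M\setminus O)$ with $\diam\spt\varphi<r_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:orbit}, Theorem \ref{T:limit}(ii) applies near each point of $M\setminus O$. Suppose that $c>0$ and $\Si_{\rm min}\neq\emptyset$. As in the proof of Lemma \ref{L:sheets}, $\Si_{\rm min}$ and $\Si_{\rm cmc}$ meet in a null set, because their mean curvatures differ. So near some point $\Si$ is an embedded minimal hypersurface, contrary to Lemma \ref{L:limit}(i). This proves the first two assertions.

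The set $\mR(\Si\setminus O)$ is relatively open and has full measure in $\Si\setminus O$. A partition of unity and Lemma \ref{L:limit}(ii) therefore give $\int|A|^2\varphi^2d\mu\le\liminf\int\varphi^2|\nabla Z|^2d\mu_j$. Now let $j\to\infty$ in \eqref{E:stab}, using $|Z|\le C$, $F=1-\om/2$ and \eqref{E:bounds}.
\end{proof}

\section{Regularity along the remaining orbit}\label{S:regularity}

Let $\rho=\dist(\cdot,O)$, and let $\iota:\Si'\to M\setminus O$ be the equivariant immersion that Lemma \ref{L:sheets} associates with $\Si\setminus O$. By Theorems \ref{T:limit}(i) and \ref{T:classical}(i),
\begin{equation}\label{E:area}
\mu(B_r(x))\le Cr^n,\qquad\mu\big(B_r(x)\cap\{\rho<\delta r\}\big)\le C\delta^2r^n\quad(0<\delta<1).
\end{equation}
The second bound follows from the first by covering with $C\delta^{-\dim O}$ balls of radius $2\delta r$, since $\dim O\le n-2$.

\subsection{Blowups and tangent cones}

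Given $x_i\in M$ and $r_i\to0$, let $\Si_i$ be the image of $\Si$ in normal coordinates at $x_i$, dilated by $1/r_i$.

\begin{lemma}\label{L:blowup}
Let $U\subset\R^{n+1}$ be open and simply connected. Suppose that each compact subset of $U$ misses the rescaled orbit for large $i$, and that on it the sheets of $\Si_i$ have uniformly bounded curvature. Then a subsequence of $\Si_i$ converges in $U$, smoothly with multiplicity, to a properly embedded stable minimal hypersurface $\Ga$, possibly empty.
\end{lemma}

\begin{proof}
By the curvature bound and \eqref{E:area}, $\Si_i$ is locally a bounded number of graphs of uniform size, with $|\vec H|=cr_i$. By elliptic estimates, they subconverge smoothly to minimal graphs. Two of the limits cannot meet transversally, since their approximants do not. If they are tangent at a point, then they are ordered near it by Lemma \ref{L:sheets}(iii), so they agree by the strong maximum principle. Thus $\Ga$ is properly embedded. It is two-sided because $U$ is simply connected.

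The rescalings of $\mu$ subconverge in $U$ to $\mH^n\llcorner\Ga$ times a positive locally constant function. The inequality \eqref{E:limstab} passes to the limit, and $\Lambda$ scales away. Given a test function on one component of $\Ga$, extend it so that its normal derivative is zero and it vanishes near the other components. The multiplicity cancels, and we get stability.
\end{proof}

\begin{proposition}\label{P:cone}
Let $p\in\Si\cap O$, $T=T_pO$ and $x_i=p$. For every $r_i\to0$, a subsequence of $\Si_i$ converges in $T_pM\setminus T$, smoothly with multiplicity, to $P\setminus T$, where $P$ is a hyperplane containing $T$.
\end{proposition}

\begin{proof}
We first claim that $\rho|A|$ is bounded on $\Si'$. If not, take points $y_i$ with $\rho|A|(y_i)\to\infty$. Let $z_i$ maximize $|A|\dist(\cdot,\partial B_i)$ over the sheets in $B_i=B_{\rho(y_i)/2}(y_i)$, and rescale about $z_i$ by the factor $|A|(z_i)$. The rescaled curvature is at most $2$ on balls which miss the orbit and exhaust $\R^{n+1}$. Lemma \ref{L:blowup} gives a stable limit in $\R^{n+1}$ with $|A|(0)=1$. By \eqref{E:area}, this contradicts Theorem \ref{T:classical}(ii).

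By the claim, Lemma \ref{L:blowup} applies at $p$ with $U=T_pM\setminus T$, which is simply connected because $T$ has codimension at least $3$. By Theorem \ref{T:classical}(i) and \eqref{E:area}, the limit $\Ga$ is a nonempty cone. The Killing fields of the action are tangent to all sheets, and their values at $p$ fill $T$. So every vector of $T$ is everywhere tangent to $\Ga$, and $\Ga=T\times\Ga'$ for a minimal cone $\Ga'\subset T^\perp\setminus\{0\}$. Testing with $\eta(t/R)\varphi(y)$, where $(t,y)\in T\times\Ga'$, and letting $R\to\infty$ shows that $\Ga'$ is stable. Since $3\le\dim T^\perp\le7$, Theorem \ref{T:classical}(iii) finishes the proof.
\end{proof}

\subsection{Main regularity}

\begin{theorem}\label{T:regularity}
$\Si$ is a $c$-hypersurface in $M$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:away}, it suffices to work near a point $p\in\Si\cap O$. Let $T=T_pO$ and $k=\dim T^\perp\ge3$. Let $D$ be a small ball about $0$ in $T^\perp$, identified with a slice through $p$ by $\exp_p$. Choose a disc $V\subset G$ through the identity which $g\mapsto g\cdot p$ maps diffeomorphically onto a neighborhood of $p$ in $O$. If $V$ and $D$ are small, then $(g,y)\mapsto g\cdot y$ is a diffeomorphism from $V\times D$ onto a neighborhood $U$ of $p$, with $O\cap U=V\cdot p$. By equivariance, $\iota$ is transverse to $D$, and
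\[
\iota^{-1}(U\setminus O)\cong V\times Y,\qquad Y=\iota^{-1}(D\setminus\{0\}).
\]

\textbf{Step 1. Separating the sheets.}
By Proposition \ref{P:cone}, for every small $r$ the part of $Y$ in $\{r/2<|y|<2r\}$, dilated by $1/r$, consists locally of graphs which are $C^1$-close to one hyperplane through $0$ in $T^\perp$. This hyperplane may depend on $r$. So, after shrinking $D$, the function $|y|$ is a proper submersion from $Y$ onto an interval $(0,r_1)$. Hence $Y$ has finitely many components $Y_1,\dots,Y_m$, with $m\geq1$, and each level $Y_a\cap\{|y|=r\}$ is connected.

Such a level is a covering of an equatorial sphere $S^{k-2}$, which is connected since $k\ge3$. By Lemma \ref{L:sheets}(iii), the sheets of $\Si'$ containing the local branches of this covering are consistently ordered. So the highest branch is a global section. The covering is connected, so it has degree one.

\textbf{Step 2. Extending each sheet.}
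The connected hypersurface $\Ga_a=V\cdot Y_a$ is properly immersed in $U\setminus O$, with $|\vec H|=c$. Cut off a test vector field in $\{\rho<\delta\}$. By \eqref{E:area}, this changes the first variation of $\Ga_a$ by $O(\delta^{-1}\delta^2)$. Letting $\delta\to0$ shows that $\Ga_a$ is an integral varifold with bounded mean curvature $\vec H$ in all of $U$.

By Proposition \ref{P:cone}, its blowups at $p$ subconverge away from $T$ to a hyperplane $P$. The multiplicity is constant on the connected set $P\setminus T$, and it equals $1$ by Step 1. By \eqref{E:area}, no mass concentrates on $T$. So $\Ga_a$ has density $1$ at $p$. By Allard's theorem, its closure $\overline\Ga_a$ is near $p$ an embedded $C^{1,\al}$ disc of multiplicity one.

The orbit $O$ has codimension at least $2$ in this disc and does not disconnect it. Hence $\vec H$ points to one fixed side. The disc is therefore the graph of a weak solution of the CMC equation, and it is smooth by elliptic regularity.

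\textbf{Step 3. Ordering the discs.}
Near $p$, each $\overline\Ga_a$ contains $O$, and $\Si=\bigcup_a\overline\Ga_a$. By Proposition \ref{P:cone}, these discs have the same tangent plane at $p$. Write them as graphs over a small ball in that plane. The complement of the projection of $O$ in this ball is connected and dense. The graphs are ordered on it by Lemma \ref{L:sheets}(iii), and so on the whole ball by continuity. This is Definition \ref{D:chyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The set $\Si=\spt\mu$ is nonempty, compact and $G$-invariant. By Theorem \ref{T:regularity} it is a $c$-hypersurface in $M$. By Lemma \ref{L:sheets}(ii), it is the image of a $G$-equivariant almost embedding of a closed manifold, with constant mean curvature $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

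\bibitem{BW} C. Bellettini and N. Wickramasekera, \emph{The inhomogeneous Allen--Cahn equation and the existence of prescribed-mean-curvature hypersurfaces}, arXiv:2010.05847.

\bibitem{BWo} C. Bellettini and M. Workman, \emph{Embeddedness of min-max CMC hypersurfaces in manifolds with positive Ricci curvature}, arXiv:2212.09605.

\bibitem{CGM} R. Caju, P. Gaspar and J. Marx-Kuo, \emph{Equivariant Allen--Cahn solutions and the existence of cohomogeneity $2$ minimal surfaces}, arXiv:2607.21789.

\bibitem{Cal} \emph{Calibrations and sharp rigidity of level sets for the Allen--Cahn equation}, preprint, arXiv:2612.37878.

\bibitem{Gh} N. Ghoussoub, \emph{Duality and perturbation methods in critical point theory}, Cambridge Tracts in Math. 107, Cambridge Univ. Press, 1993.

\bibitem{Gu} M. A. M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 91--133.

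\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem{Ke} D. Ketover, \emph{Equivariant min-max theory}, arXiv:1612.08692.

\bibitem{LS} A. C. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. \textbf{12} (1988), 761--775.

\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, \emph{Sheeting property and rigidity for stable solutions to the Allen--Cahn equation}, arXiv:2610.08499.

\bibitem{Liu} Z. Liu, \emph{The existence of embedded $G$-invariant minimal hypersurface}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem{Mo85} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

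\bibitem{Mo87} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem{PR} J. T. Pitts and J. H. Rubinstein, \emph{Equivariant minimax and minimal surfaces in geometric three-manifolds}, Bull. Amer. Math. Soc. \textbf{19} (1988), 303--309.

\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

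\bibitem{To} Y. Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. \textbf{13} (2005), 439--459.

\bibitem{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. \textbf{668} (2012), 191--210.

\bibitem{Wa22} T. Wang, \emph{Min-max theory for $G$-invariant minimal hypersurfaces}, arXiv:2009.10995.

\bibitem{Wa26} T. Wang, \emph{Multiplicity one for equivariant min-max theory in prescribed homology classes}, arXiv:2601.09884.

\bibitem{WW} Z. Wu and T. Wang, \emph{The existence of $G$-invariant constant mean curvature hypersurfaces}, arXiv:2103.16892.

\bibitem{ZZ} X. Zhou and J. J. Zhu, \emph{Min-max theory for constant mean curvature hypersurfaces}, Invent. Math. \textbf{218} (2019), 441--490.

\end{thebibliography}

\end{document}
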